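\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{mathpazo}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\brk}{\underline{\mathrm{R}}}
\newcommand{\PM}{\mathrm{PM}}
\newcommand{\dg}{\trianglerighteq}
\newcommand{\eps}{\varepsilon}

\title{The triangle inequality and the 9/4 bound\\ for matrix multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof, valid over every field, of OpenAI's bound $\omega\leq 9/4$ on the exponent of matrix multiplication.
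We degenerate a product of four polynomial multiplication tensors to a direct sum of matrix multiplication tensors and apply Sch\"onhage's asymptotic sum inequality once.
The new ingredient is a cutting lemma, proved by the triangle inequality, which does the work of both the separation principle and the concavity degeneration of the original proof.
The construction needs no spectral points, no tensor values and no Kronecker powers.
\end{abstract}

\section{Introduction}

Let $\FF$ be a field, and let $\omega=\omega_\FF$ be the least number such that $n^{\omega+o(1)}$ field operations suffice to multiply $n\times n$ matrices over $\FF$.
The bound $\omega\leq 9/4$ is due to OpenAI~\cite{OpenAI}, who derived it for $\FF=\mathbb{C}$ using Strassen's asymptotic spectrum~\cite{Str88}.
It is now known over every field; see, for instance, Do\u{g}an, Lysikov, Sakabe and Walter~\cite{DLSW}.
In this note we obtain it, again over every field, from a single explicit border rank bound for a direct sum of matrix multiplication tensors.
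Apart from the basic rules for degenerations, the only result we quote is the asymptotic sum inequality of Sch\"onhage~\cite{Sch81}.

\subsection{Cutting polynomial multiplication}

Consider the polynomial multiplication tensor $\PM_{a,b}=\sum_{0\leq i<a}\sum_{0\leq j<b}x_iy_jz_{i+j}$.
Cut the range of $i$ at a half-integer $\alpha$ and the range of $j$ at a half-integer $\beta$.
The weight
\[
|i-\alpha|+|j-\beta|-|i+j-\alpha-\beta|
\]
is nonnegative, and it vanishes exactly when $i$ and $j$ lie on the same side of their cuts.
It therefore degenerates $\PM_{a,b}$ to a direct sum of two shorter polynomial multiplications.
Our proof rests on the observation that the weight of $x_i$ does not involve $\beta$.
Several polynomial multiplications that share their $x$-variables can thus be cut at the same time, each at its own $\beta$ (Lemma~\ref{lem:cut}).

\subsection{Partially direct sums}

Write $T_1\boxplus\dots\boxplus T_q$ for a sum of tensors that share their $x$-variables but no $y$- or $z$-variables.
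One choice of cuts makes such a sum direct:
\begin{equation}\label{eq:sep}
(T_1\boxplus\dots\boxplus T_q)\otimes\PM_{qa,b}\ \dg\ (T_1\oplus\dots\oplus T_q)\otimes\PM_{a,b}.
\end{equation}
The case $a=1$ is the known separation principle.
In that form it uses up its auxiliary tensor and loses a constant factor at every application.
Earlier proofs remove this loss by passing to high Kronecker powers and counting blocks of a fixed type.
In~\eqref{eq:sep}, however, the auxiliary tensor comes back in a form that can be used again.
A single $\PM_{q^N,b}$ serves for $N$ successive separations, so the constant is lost only once.

\subsection{Self-similarity and the 9/4 upper bound}

Let $m\geq 2$ and let $a:b=(m+3):m$.
A second choice of cuts, followed by the tripling degeneration of~\cite{OpenAI}, gives
\begin{equation}\label{eq:self}
\PM_{ma,(m+3)a}\otimes\langle1,1,m\rangle\ \dg\ (T_1\boxplus\dots\boxplus T_{m+4})^{\oplus m},
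\end{equation}
where each $T_h$ is $\PM_{a,b}$ up to the order of the tensor factors.
The polynomial multiplication on the left is $\PM_{a,b}$ enlarged $m+3$ times, with its inputs exchanged.
We can therefore apply~\eqref{eq:self} and~\eqref{eq:sep} alternately.
Each round costs a factor $m+3$ in border rank, and it yields $m$ independent copies in which $m$ blocks have become $m+4$.
The asymptotic sum inequality turns this into
\[
m\Bigl(\frac{m+4}{m}\Bigr)^{\omega/3}\leq m+3,
\]
and $m\to\infty$ gives $4\omega/3\leq 3$.

\subsection{Related work}

Polynomial multiplication tensors, the separation principle and the tripling degeneration all come from OpenAI's proof~\cite{OpenAI}.
That proof also needs a degeneration expressing concavity~\cite[Lemma~4.1]{OpenAI}.
L\"u~\cite{Lu} carried out the separation in every characteristic by means of polynomial multiplication.
Amanov, van den Berg and Zuiddam~\cite{ABZ} gave a spectral proof over every field; they state~\eqref{eq:sep} for $a=1$ and describe the auxiliary tensor as a partially consumed catalyst.
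Li~\cite{Li} recast separation as an untwisting lemma, to be used with either values or spectral points.
Do\u{g}an, Lysikov, Sakabe and Walter~\cite{DLSW} worked with a fractional symmetrized value; we refer to their Section~1.4 for a value-based proof by Filmus and a constructive proof by Shpilka.

The closest argument to ours is the constructive proof of Pass~\cite{Pass}.
His $(c+2)$-for-$c$ packing is the counterpart of~\eqref{eq:self}, and he too iterates while exchanging the two inputs.
His packing takes telescoping linear combinations of the inputs, and each of his rounds passes through a high Kronecker power, a count of balanced blocks and a symmetrization.

To our knowledge, the cutting lemma, the derivation of~\eqref{eq:self} from it, and the reuse of the auxiliary tensor are new.
They remove the concavity degeneration and Pass's substitute for it, the type counting, the cancellation of auxiliary factors, and the need for any invariant other than border rank.
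Degenerations by convex weights go back to Strassen~\cite{Str87}, and piecewise linear convex weights are familiar from mixed subdivisions of Minkowski sums~\cite{HS95}.

\section{Preliminaries}

Throughout, $\FF$ is any field.
A \emph{tensor} is a trilinear form $T(x,y,z)$ over $\FF$ in three finite groups of variables.
We identify tensors that differ by unused variables or by a renaming within each group.
A permutation $\pi\in\mathfrak{S}_3$ of the groups gives a tensor $\pi\cdot T$, and we call $T^\top\coloneqq(23)\cdot T$ the \emph{transpose} of $T$.

We write $T\geq S$ (\emph{restriction}) if a linear substitution in each group turns $T$ into $S$.
We write $T\dg S$ (\emph{degeneration}) if such substitutions with coefficients in $\FF(\eps)$ turn $T$ into a form that is regular at $\eps=0$ and equals $S$ there.
Degeneration is a preorder that extends restriction and is preserved by direct sums $\oplus$, Kronecker products $\otimes$ and permutations~\cite[Chapter~15]{BCS}.
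The \emph{border rank} $\brk(T)$ is the least $r$ such that $\langle r\rangle\coloneqq\sum_{i=1}^r x_iy_iz_i$ degenerates to $T$.
It is monotone under degeneration, submultiplicative, and invariant under permutations.

The \emph{matrix multiplication tensor} $\langle n_1,n_2,n_3\rangle\coloneqq\sum_{i=1}^{n_1}\sum_{j=1}^{n_2}\sum_{k=1}^{n_3}x_{ij}y_{jk}z_{ik}$ has \emph{volume} $n_1n_2n_3$.
These tensors are closed under permutations, which preserve the volume, and under Kronecker products, which multiply volumes.

\begin{theorem}[Asymptotic sum inequality; {\cite[Theorem~7.1]{Sch81}}, {\cite[Chapter~15]{BCS}}]\label{thm:asi}
If a direct sum of $p$ matrix multiplication tensors of volumes $v_1,\dots,v_p$ has border rank at most $r$, where $r>p$, then $\sum_{i=1}^p v_i^{\omega/3}\leq r$.
\end{theorem}

\begin{definition}
For integers $a\geq1$ and $b\geq0$, put
\[
\PM_{a,b}\coloneqq\sum_{0\leq i<a}\ \sum_{0\leq j<b}x_iy_jz_{i+j}.
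\]
\end{definition}

Thus $\PM_{a,0}=0$, $\PM_{1,b}=\langle1,1,b\rangle$ and $(12)\cdot\PM_{a,b}=\PM_{b,a}$.
Setting variables to zero gives $\PM_{a,b}\geq\PM_{a,b'}$ for $b'\leq b$.

\begin{lemma}\label{lem:rank}
$\brk(\PM_{a,b})\leq a+b-1$.
\end{lemma}
\begin{proof}
The tensor describes the product of two polynomials with $a$ and $b$ coefficients.
The field $\FF(\eps)$ is infinite, so we can evaluate both at $a+b-1$ distinct points of it, multiply the values, and interpolate.
This turns $\langle a+b-1\rangle$ into $\PM_{a,b}$ by substitutions over $\FF(\eps)$.
\end{proof}

\section{A cutting principle for partially direct sums}

In this section we multiply a sum of blocks by a polynomial multiplication tensor and cut both polynomials into $n$ pieces.
The first polynomial is cut into equal pieces, in the same way for all blocks.
Each block may cut the second polynomial in its own way.

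\begin{definition}
The \emph{partially direct sum} of tensors $T_1,\dots,T_p$ in the same $x$-variables is
\[
T_1\boxplus\dots\boxplus T_p\coloneqq\sum_{h=1}^pT_h(x,y_h,z_h),
\]
where the groups of variables $y_1,\dots,y_p,z_1,\dots,z_p$ are disjoint.
We call the $T_h$ its \emph{blocks}.
\end{definition}

The partially direct sum of $p$ copies of $T$ is $T\otimes\langle1,1,p\rangle$.

\begin{lemma}[Cutting]\label{lem:cut}
Let $a\geq 1$, and let $(b_{hr})$ be a $p\times n$ matrix of nonnegative integers in which every row has sum $b$.
Then
\[
(T_1\boxplus\dots\boxplus T_p)\otimes\PM_{na,b}\ \dg\ \bigoplus_{r=1}^n\Bigl((T_1\otimes\PM_{a,b_{1r}})\boxplus\dots\boxplus(T_p\otimes\PM_{a,b_{pr}})\Bigr).
\]
\end{lemma}
\begin{proof}
The left-hand side is the sum of the terms
\[
T_h(x_i,\,y_{h,j},\,z_{h,i+j})\qquad(1\leq h\leq p,\quad 0\leq i<na,\quad 0\leq j<b),
\]
where the $x_i$, $y_{h,j}$ and $z_{h,k}$ are disjoint groups of variables.
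For $1\leq r<n$ put
\[
\alpha_r\coloneqq ra-\tfrac12,\qquad \beta_{hr}\coloneqq b_{h1}+\dots+b_{hr}-\tfrac12.
\]
The points $\alpha_r$ cut the range of $i$ into consecutive intervals $I_1,\dots,I_n$ of size $a$.
For each $h$, the points $\beta_{hr}$ cut the range of $j$ into consecutive, possibly empty, intervals $J_{h1},\dots,J_{hn}$ of sizes $b_{h1},\dots,b_{hn}$.
Substitute
\[
x_i\mapsto\eps^{2\sum_r|i-\alpha_r|}\,x_i,\qquad
y_{h,j}\mapsto\eps^{2\sum_r|j-\beta_{hr}|}\,y_{h,j},\qquad
z_{h,k}\mapsto\eps^{-2\sum_r|k-\alpha_r-\beta_{hr}|}\,z_{h,k}.
\]
All exponents are integers, and the term $(h,i,j)$ is multiplied by $\eps$ to the power
\[
2\sum_{r=1}^{n-1}\Bigl(|i-\alpha_r|+|j-\beta_{hr}|-|(i-\alpha_r)+(j-\beta_{hr})|\Bigr)\geq0.
\]
Equality holds if and only if, for every $r$, the nonzero numbers $i-\alpha_r$ and $j-\beta_{hr}$ have the same sign.
Hence the terms that survive at $\eps=0$ are those with $(i,j)\in I_r\times J_{hr}$ for some $r$.

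For fixed $h$ the sets $I_r+J_{hr}$ are pairwise disjoint, since both $i$ and $j$ increase with $r$.
So surviving terms with different $r$ have no variable in common.
For fixed $r$ and $h$, shifting the indices to start at $0$ turns the sum of the surviving terms into $T_h\otimes\PM_{a,b_{hr}}$.
The shift of $i$ does not depend on $h$, so for each $r$ these tensors form the stated partially direct sum.
\end{proof}

Two special cases will be useful.
For $a=1$, the first is the separation principle of~\cite[Proposition~3.1]{OpenAI} in the form used in~\cite{ABZ,DLSW}.

\begin{corollary}\label{cor:cut}
For all positive integers $a,b,n,q$:
\begin{enumerate}
\item[(1)] $(T_1\boxplus\dots\boxplus T_q)\otimes\PM_{qa,b}\dg(T_1\oplus\dots\oplus T_q)\otimes\PM_{a,b}$;
\item[(2)] $\PM_{n,nb}\dg\langle1,1,b\rangle^{\oplus n}$.
\end{enumerate}
\end{corollary}
\begin{proof}
For (1), take $b$ times the $q\times q$ identity matrix.
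For (2), take $a=1$, the single block $\langle1\rangle$ and the single row $(b,\dots,b)$.
\end{proof}

\section{Self-similarity of polynomial multiplication tensors}

We next prove~\eqref{eq:self}.
The additional blocks come from the tripling degeneration of~\cite[Lemma~4.2]{OpenAI}, whose proof we include; compare~\cite[Lemma~5.5]{DLSW}.

\begin{lemma}\label{lem:triple}
For $a,b\geq1$ we have $\PM_{a,a+3b-1}\dg\PM_{a,b}\boxplus\PM_{a,b}^\top\boxplus\PM_{a,b}$, by a substitution that fixes the $x$-variables.
\end{lemma}
\begin{proof}
Put $e\coloneqq a+2b-2$.
Multiply $y_j$ by $\eps$ for $b\leq j\leq e$, and multiply $z_k$ by $\eps^{-1}$ for $a+b-1\leq k\leq e$.
Since $0\leq i<a$, the condition $a+b-1\leq i+j\leq e$ forces $b\leq j\leq e$.
Hence no term $x_iy_jz_k$ with $k=i+j$ receives a negative power, and three families of terms survive at $\eps=0$:
\begin{itemize}
\item those with $j<b$, which have $k<a+b-1$;
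\item those with $a+b-1\leq k\leq e$, which have $b\leq j\leq e$;
\item those with $j>e$, which have $k>e$.
\end{itemize}
The families share no $y$- or $z$-variables.
The first and the last involve $b$ consecutive values of $j$ each, so they are copies of $\PM_{a,b}$.
The middle one is $\sum_{0\leq i<a}\sum_{0\leq r<b}x_i\,y_{e-(i+r)}\,z_{e-r}$, which becomes $\PM_{a,b}^\top$ when $y$ and $z$ are numbered backwards from $e$.
\end{proof}

\begin{lemma}\label{lem:self}
Let $m\geq2$ and $a,b\geq1$ satisfy $(m+4)b\leq(m+1)a$, and let $P$ be $\PM_{ma,(m+3)a}$ or its transpose.
Then
\[
P\otimes\langle1,1,m\rangle\ \dg\ (T_1\boxplus\dots\boxplus T_{m+4})^{\oplus m},
\]
where each $T_h$ is $\PM_{a,b}$ or its transpose.
\end{lemma}
\begin{proof}
Transposition fixes $\langle1,1,m\rangle$ and acts blockwise on partially direct sums, so we may assume $P=\PM_{ma,(m+3)a}$.
Take the $m\times m$ circulant matrix with first row
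\[
(a+3b-1,\ a+3b-1,\ b,\ \dots,\ b).
\]
Its rows have sum $B\coloneqq(m+4)b+2a-2\leq(m+3)a$, so $P\geq\PM_{ma,B}$.
Apply Lemma~\ref{lem:cut} with this matrix to $\langle1,1,m\rangle=\langle1\rangle\boxplus\dots\boxplus\langle1\rangle$.
Each of the $m$ columns yields a partially direct sum of two blocks $\PM_{a,a+3b-1}$ and $m-2$ blocks $\PM_{a,b}$.
Since Lemma~\ref{lem:triple} fixes the $x$-variables, we can apply it to the two long blocks without affecting the others.
This leaves $6+(m-2)=m+4$ blocks of the required form.
\end{proof}

\section{A direct sum of matrix multiplication tensors of small border rank}

It remains to iterate Lemma~\ref{lem:self}.
Fix integers $m\geq2$ and $N\geq1$, and put $q\coloneqq m+4$.
For $0\leq s\leq N$ define
\[
P_s\coloneqq\PM_{(m+3)^{s+1},\,m(m+3)^s},\qquad
C_s\coloneqq\PM_{q^s,L_s},\qquad\text{where}\quad
L_s\coloneqq m^s\bigl\lceil(q/m)^N\bigr\rceil+mq^{s+1}.
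\]
The auxiliary tensor $C_s$ is good for $s$ rounds.
In each round it supplies the factor $\langle1,1,m\rangle$ required by Lemma~\ref{lem:self} and then separates the resulting $q$ blocks.
The second term of $L_s$ leaves room for the gaps in the following proof.

\begin{lemma}\label{lem:aux}
The tensors $C_s$ have the following properties:
\begin{enumerate}
\item[(1)] $C_s\geq\langle1,1,m\rangle\otimes\PM_{q^s,L_{s-1}}$ for $s\geq1$;
\item[(2)] $C_s\dg\langle1,1,w_s\rangle^{\oplus q^s}$ for an integer $w_s\geq(q/m)^{N-s}$;
\item[(3)] $\brk(C_N)\leq q^{N+2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1): From $m+1\leq q$ we get $m(L_{s-1}+q^s)\leq L_s$.
So the range of $j$ contains $m$ intervals of size $L_{s-1}$ separated by gaps of size $q^s$.
Set all other $y_j$ to zero.
Since $0\leq i<q^s$, different intervals meet different $z$-variables, and we are left with the partially direct sum of $m$ copies of $\PM_{q^s,L_{s-1}}$.

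(2): Put $w_s\coloneqq\lfloor L_s/q^s\rfloor\geq(q/m)^{N-s}$, restrict $C_s$ to $\PM_{q^s,q^sw_s}$, and use Corollary~\ref{cor:cut}~(2).

(3): By Lemma~\ref{lem:rank}, $\brk(C_N)\leq q^N+L_N\leq(3+mq)q^N\leq q^{N+2}$.
\end{proof}

The group of variables shared by the blocks changes from round to round, so we carry one auxiliary tensor for each of the three groups.
Let $\gamma\coloneqq(123)\in\mathfrak{S}_3$.

\begin{definition}
For $0\leq t\leq N$, a tensor \emph{of level $t$} is a tensor
\[
(\pi\cdot P_t)\otimes C_{s_0}\otimes(\gamma\cdot C_{s_1})\otimes(\gamma^2\cdot C_{s_2})
\]
with $\pi\in\mathfrak{S}_3$, $\ 0\leq s_0,s_1,s_2\leq N$ and $s_0+s_1+s_2=2N+t$.
\end{definition}

\begin{lemma}\label{lem:round}
Every tensor of level $t\geq1$ degenerates to a direct sum of $mq$ tensors of level $t-1$.
\end{lemma}
\begin{proof}
Put $a\coloneqq(m+3)^t$ and $b\coloneqq m(m+3)^{t-1}$, so that $P_{t-1}=\PM_{a,b}$ and $P_t=(12)\cdot\PM_{ma,(m+3)a}$.
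The hypothesis of Lemma~\ref{lem:self} holds because $m(m+4)\leq(m+1)(m+3)$.

Applying $\gamma$ preserves the level of a tensor, and every permutation has the form $\gamma^i$ or $\gamma^i(23)$.
We may therefore assume that $P\coloneqq\pi\cdot P_t$ is $\PM_{ma,(m+3)a}$ or its transpose.
Put $s\coloneqq s_0$, and note that $s\geq t\geq1$ because $s_1,s_2\leq N$.
Then
\begin{align*}
P\otimes C_s
&\ \geq\ P\otimes\langle1,1,m\rangle\otimes\PM_{q^s,L_{s-1}}&&\text{by Lemma~\ref{lem:aux}~(1)}\\
&\ \dg\ (T_1\boxplus\dots\boxplus T_q)^{\oplus m}\otimes\PM_{q^s,L_{s-1}}&&\text{by Lemma~\ref{lem:self}}\\
&\ \dg\ (T_1\oplus\dots\oplus T_q)^{\oplus m}\otimes C_{s-1}&&\text{by Corollary~\ref{cor:cut}~(1),}
\end{align*}
where each $T_h$ is $P_{t-1}$ or its transpose.
Now multiply both sides by $(\gamma\cdot C_{s_1})\otimes(\gamma^2\cdot C_{s_2})$.
\end{proof}

\begin{corollary}\label{cor:sum}
There is a direct sum of $m^Nq^{3N}$ matrix multiplication tensors, each of volume at least $(q/m)^N$, whose border rank is at most $(m+3)^Nq^{3N+8}$.
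\end{corollary}
\begin{proof}
Start with the tensor $P_N\otimes C_N\otimes(\gamma\cdot C_N)\otimes(\gamma^2\cdot C_N)$ of level $N$.
Lemma~\ref{lem:rank} gives $\brk(P_N)\leq(2m+3)(m+3)^N\leq q^2(m+3)^N$.
By Lemma~\ref{lem:aux}~(3), the starting tensor therefore has border rank at most $(m+3)^Nq^{3N+8}$.

After $N$ applications of Lemma~\ref{lem:round} to all summands, we reach a direct sum of $(mq)^N$ tensors of level $0$.
In each of them, restrict $\pi\cdot P_0$ to $\langle1\rangle$ and apply Lemma~\ref{lem:aux}~(2) to the other three factors.
This gives a direct sum of $q^{s_0+s_1+s_2}=q^{2N}$ matrix multiplication tensors of volume
\[
w_{s_0}w_{s_1}w_{s_2}\geq(q/m)^{3N-(s_0+s_1+s_2)}=(q/m)^N.
\]
The total number of summands is $(mq)^Nq^{2N}=m^Nq^{3N}$.
\end{proof}

\begin{remark}
The format of each summand is determined by $(s_0,s_1)$, so at most $(N+1)^2$ formats occur.
By keeping only the most frequent one, the proof below can also be run with the elementary case of Theorem~\ref{thm:asi} in which all summands are equal.
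\end{remark}

\begin{theorem}
For every field $\FF$, we have $\omega_\FF\leq\frac94$.
\end{theorem}
\begin{proof}
The border rank bound in Corollary~\ref{cor:sum} exceeds the number of summands, so Theorem~\ref{thm:asi} applies and gives
\[
m^Nq^{3N}\,(q/m)^{N\omega/3}\leq(m+3)^Nq^{3N+8}.
\]
Divide by $m^Nq^{3N}$, take $N$-th roots and let $N\to\infty$.
Since $q=m+4$, we obtain
\[
\Bigl(1+\frac4m\Bigr)^{\omega/3}\leq1+\frac3m\qquad\text{for all }m\geq2.
\]
Raising this to the $m$-th power and letting $m\to\infty$ gives $\exp(4\omega/3)\leq\exp(3)$, so $\omega\leq\frac94$.
\end{proof}

\section*{AI disclosure}
This note was written by an AI system. Its proofs have not been checked in a proof assistant.

\end{document}
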